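\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\ex}{ex}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Simplicial Tur\'an problems on five vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let~$\ex(n,\cF(5,2))$ be the largest number of edges in an $n$-vertex simplicial complex in which no five vertices span more than~$16$ edges.
Equivalently, it is the largest size of a set system on~$n$ points with at most~$16$ traces on any five points.
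Estimating this function is the first open case of an old problem of Hajnal.
We prove that
$$n^{11/5-o(1)}\leq \ex(n,\cF(5,2))=O\big(n^{5/2}/(\log n)^{1/30}\big)\,.$$
The lower bound raises the best known exponent from~$2.0002$ to~$2.2$, and the upper bound answers a question of Conlon, Piga, and Sch\"ulke in the negative.
\end{abstract}

\maketitle

\section{Introduction}

The lemma of Sauer, Shelah, and Vapnik and Chervonenkis says that a family of more than~$\sum_{i=0}^{d}\binom ni$ subsets of an $n$-element set has all possible traces on some~$d+1$ points.
More than fifty years ago, Hajnal (see~\cite{Bo,CPS}) proposed a strengthening: for every~$k>d$, such a family should have more than~$\sum_{i=0}^{d}\binom ki$ traces on some~$k$ points.
This turned out to be false, and it is still not understood how many sets are really needed.

By a theorem of Alon~\cite{Al} and Frankl~\cite{Fr}, every family can be replaced by one of the same size which is closed under taking subsets and has no more traces on any given set.
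Hajnal's problem is therefore a Tur\'an problem for simplicial complexes, a subject whose systematic study was begun by Conlon, Piga, and Sch\"ulke~\cite{CPS}.
We use their terminology.
A \emph{simplicial complex} is a hypergraph~$H=(V,E)$ in which all subsets of edges, including the empty set, are again edges.
For a family~$\cF$ of complexes,~$\ex(n,\cF)$ denotes the largest number of edges in an $n$-vertex complex containing no member of~$\cF$.
Hajnal's problem asks for~$\ex(n,\cF(k,d))$, where~$\cF(k,d)$ consists of the complexes on~$k$ vertices with~$1+\sum_{i=0}^d\binom ki$ edges.

Bollob\'as and Radcliffe~\cite{BR} settled the case~$(k,d)=(4,2)$, where the answer is quadratic, as Hajnal predicted.
At the other extreme, Bukh and Goaoc~\cite{BG} showed that for fixed~$d\geq2$ the exponent tends to infinity with~$k$.
We refer to~\cite{LMR} for a survey of related results.
The first open case is~$(k,d)=(5,2)$, in which every five vertices may span at most~$16$ edges.
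The following observation shows that it lies exactly where the behaviour on five vertices changes.

\begin{observation}\label{obs:jump}
Let~$f(n,m)$ be the largest number of edges in an $n$-vertex simplicial complex in which every five vertices span at most~$m$ edges.
Then~$f(n,15)=\Theta(n^2)$ and~$f(n,17)=\Theta(n^{5/2})$.
\end{observation}

Indeed, in both cases there are~$O(n)$ edges of size at least four.
For~$m=15$, no pair lies in three $3$-edges, and complete bipartite graphs give the lower bound.
For~$m=17$, no link contains a $4$-cycle.
The lower bound comes from a largest tripartite subgraph of the $3$-graphs with $C_4$-free links and~$\Omega(n^{5/2})$ edges found by Brown, Erd\H{o}s, and S\'os~\cite{SEB}.

For~$f(n,16)=\ex(n,\cF(5,2))$, Conlon, Piga, and Sch\"ulke proved the bound~$O(n^{5/2})$ and asked whether it is tight~\cite[Proposition~6.4 and Question~6.5]{CPS}.
As far as we know, the best lower bound comes from a recent paper of Goenka~\cite{Go}, which gives tripartite $K_{1,2,2}$-free graphs with~$n^{2.0002}$ triangles.
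The cliques of such a graph form an $\cF(5,2)$-free complex (see Observation~\ref{obs:fan} below).
Our main result shows that the extremal number is in fact far from quadratic.

\begin{theorem}\label{thm:lower}
For every~$\eps>0$, there is~$n_0\in\mathbb N$ such that
$$\ex(n,\cF(5,2))\geq n^{11/5-\eps}$$
for every~$n\geq n_0$.
\end{theorem}

The construction in~\cite{Go} uses triples of lattice points whose sum lies in a fixed Sidon set.
Ours is instead defined by a system of linear equations whose coefficients are matrices attached to the vertices.
The two have their last step in common, in which one fixes the value of a function with small range on the pairs.
This idea goes back to Behrend~\cite{Be} (see also~\cite{RS}).
The main new ingredient is the identity in Lemma~\ref{lem:identity}, which provides a suitable function.

Our second result gives a negative answer to the question of Conlon, Piga, and Sch\"ulke.

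\begin{theorem}\label{thm:upper}
There is a constant~$C$ such that
$$\ex(n,\cF(5,2))\leq \frac{C\,n^{5/2}}{(\log n)^{1/30}}$$
for every~$n\geq5$.
\end{theorem}

The closest earlier results again concern triangles in $K_{1,2,2}$-free graphs.
Mubayi and Mukherjee~\cite{MM} bounded their number by~$o(n^{5/2})$, and Calbet and Goenka~\cite{CG} improved this to~$O(n^{5/2}/\sqrt{\log n})$.
These bounds do not apply here, since a triangle of $2$-edges need not be a $3$-edge, and so the graph of an $\cF(5,2)$-free complex may contain many copies of~$K_{1,2,2}$.
We stress that our two theorems do not determine the exponent of~$\ex(n,\cF(5,2))$.

\subsection*{Notation}
We write~$[m]=\{1,\dots,m\}$, and logarithms are to base~$2$.
An \emph{$i$-edge} is an edge of size~$i$, and a set of vertices \emph{spans} the edges contained in it.
The \emph{link} of a vertex~$x$ is the graph of pairs which form a $3$-edge with~$x$.
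A complex is \emph{tripartite} if its vertices can be split into three classes so that no edge meets a class twice.

A \emph{fan} consists of three $3$-edges~$xyz$,~$xy'z$,~$xyz'$ on five distinct vertices.
It is \emph{closed} if~$y'z'$ is an edge as well.
Both proofs rely on the following fact.

\begin{observation}\label{obs:fan}
An $\cF(5,2)$-free complex contains no closed fan.
Conversely, a tripartite complex with no closed fan is $\cF(5,2)$-free.
\end{observation}

\begin{proof}
A closed fan has~$1+5+8+3=17$ edges.
For the converse, five vertices meeting the classes in~$k_1$,~$k_2$, and~$k_3$ points span at most~$(k_1+1)(k_2+1)(k_3+1)$ edges.
This is at most~$16$ unless the three numbers are~$1,2,2$, when it is~$18$.
If at most one of these~$18$ sets is missing, then all eight pairs and at least three of the four triples are present, and they form a closed fan.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

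We first outline the argument.
Each vertex will carry a short list of long integer vectors, together with a symmetric matrix whose entries are comparatively small.
Any two vertices from different classes determine two vectors~$c_+$ and~$c_-$ through linear equations, and our triples are such that all three of their pairs determine the same vectors.
(Triples whose three pairs have equal inner products were used by Kelley, Lovett, and Meka~\cite{KLM} for a different purpose.)
We then exhibit a function~$g$ on pairs such that, in every fan, the alternating sum of~$g$ over~$yz$,~$y'z$,~$yz'$,~$y'z'$ is positive.
Since~$g$ has a small range, we can pass to a large set of triples on which it is almost constant, and among these no fan is closed.

Fix a large integer~$t$, let~$h$ be an integer tending to infinity, and set
$$k=t^2,\qquad \ell=h^t,\qquad A=[\ell]^k,\qquad\text{and}\qquad s=|A|=h^{t^3}.$$
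Throughout this section, implicit constants may depend on~$t$ but not on~$h$.
Let~$\cM$ be the set of symmetric~$k\times k$ matrices with entries in~$[h]$.
For~$M\in\cM$, put
$$P_+(M)=2khI+M\qquad\text{and}\qquad P_-(M)=2khI-M\,.$$
The operator norm of~$M$ is at most~$kh$, so~$P_+(M)$ and~$P_-(M)$ are symmetric with all eigenvalues in~$[kh,3kh]$.
In particular,
\begin{equation}\label{eq:gap}
\ip{\delta}{P_\pm(M)^{-1}\delta}\geq\frac1{3kh}\qquad\text{for every }\delta\in\mathbb Z^k\smallsetminus\{0\}\,.
\end{equation}
The indices~$1,2,3$ are read modulo~$3$.

\subsection*{Choosing the matrices}
We begin by showing that the difference of two random members of~$\cM$ has few relevant vectors in its kernel.

\begin{claim}\label{cl:kernel}
Let~$D$ be the difference of two independent uniformly random members of~$\cM$.
Then
$$\sum_{b\in\{-\ell,\dots,\ell\}^k}\mathbb P(Db=0)\leq 4^kh^{k/2}\,.$$
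\end{claim}

\begin{proof}
The entries of~$D$ on and above the diagonal are independent, and each takes any given value with probability at most~$1/h$.
A symmetric matrix of rank~$k-j$ has an invertible principal submatrix of order~$k-j$.
The corresponding Schur complement vanishes, so the complementary principal~$j\times j$ submatrix is determined by the other entries.
Hence,~$D$ has rank~$k-j$ with probability at most~$\binom kjh^{-j(j+1)/2}$.
A $j$-dimensional subspace contains at most~$(3\ell)^j$ points of~$\{-\ell,\dots,\ell\}^k$, since it projects injectively onto some~$j$ coordinates.
As~$tj-j^2/2\leq t^2/2=k/2$, the sum in question is at most
\[
\sum_{j=0}^k\binom kj3^jh^{tj-j^2/2}\leq 4^kh^{k/2}\,.\qedhere
\]
\end{proof}

Given maps~$M_1,M_2,M_3\colon A\to\cM$, call three distinct elements
$$(v_1,v_2,v_3),\qquad(v_1,v_2',v_3),\qquad(v_1,v_2,v_3')$$
of~$A^3$ a \emph{degenerate configuration} if both
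\begin{equation}\label{eq:degenerate}
\big(M_2(v_2)-M_2(v_2')\big)(v_3-v_3')=0\quad\text{and}\quad\big(M_3(v_3)-M_3(v_3')\big)(v_2-v_2')=0\,.
\end{equation}
We use the same term for the configurations obtained by shifting the indices cyclically.

\begin{lemma}\label{lem:labels}
There are maps~$M_1,M_2,M_3\colon A\to\cM$ and a set~$W\subseteq A^3$ of size~$\Omega(s^3h^{-k/2})$ which contains no degenerate configuration.
\end{lemma}

\begin{proof}
Choose all the matrices~$M_i(v)$ independently and uniformly at random.
For fixed~$v_2\neq v_2'$ and~$v_3\neq v_3'$, the two events in~\eqref{eq:degenerate} are independent, and their probabilities are~$\mathbb P(D(v_3-v_3')=0)$ and~$\mathbb P(D(v_2-v_2')=0)$.
Summing over~$v_2'$ and~$v_3'$ and using Claim~\ref{cl:kernel}, we find that the expected number of degenerate configurations is at most~$3\Lambda s^3$, where~$\Lambda=16^kh^k$.
Fix maps for which there are at most this many.

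Now keep each element of~$A^3$ independently with probability~$\pi=(6\Lambda)^{-1/2}$, and delete one element from each degenerate configuration that survives.
In expectation, at least~$\pi s^3-3\Lambda\pi^3s^3=\pi s^3/2$ elements remain.
\end{proof}

\subsection*{The triple system}
Fix~$M_1,M_2,M_3$, and~$W$ as in Lemma~\ref{lem:labels}, and let~$A'$ be the set of vectors in~$\mathbb Z^k$ whose entries have absolute value at most~$5kh\ell$.
Let~$V_1$,~$V_2$, and~$V_3$ be disjoint copies of~$A^3\times(A')^2$, so that
\begin{equation}\label{eq:vertices}
|V_1\cup V_2\cup V_3|=O(s^5h^{2k})\,.
\end{equation}
We write a vertex of~$V_i$ as
$$\big(v_i,\ p_{i,i+1},\ p_{i,i-1},\ q_{i+1,i},\ q_{i-1,i}\big)$$
and abbreviate~$M_i(v_i)$ to~$M_i$.
Thus,~$p_{ij}$ belongs to the vertex in~$V_i$, while~$q_{ij}$ belongs to the vertex in~$V_j$.

Let~$T$ be the set of triples in~$V_1\times V_2\times V_3$ for which~$(v_1,v_2,v_3)\in W$ and there are~$c_+,c_-\in A$ satisfying the six equations
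\begin{equation}\label{eq:system}
\begin{aligned}
M_1v_2+p_{12}+q_{12}&=P_+(M_2)c_+\,,\qquad& M_1v_3+p_{13}+q_{13}&=P_-(M_3)c_-\,,\\
M_2v_3+p_{23}+q_{23}&=P_+(M_3)c_+\,,& M_2v_1+p_{21}+q_{21}&=P_-(M_1)c_-\,,\\
M_3v_1+p_{31}+q_{31}&=P_+(M_1)c_+\,,& M_3v_2+p_{32}+q_{32}&=P_-(M_2)c_-\,.
\end{aligned}
\end{equation}
This system is invariant under cyclic shifts of the indices.

\begin{claim}\label{cl:basic}
The following hold.
\begin{enumerate}
\item Any two vertices of a triple in~$T$ determine~$c_+$ and~$c_-$.
\item If two distinct triples in~$T$ agree outside~$V_i$, then they have different values of~$v_i$.
\item $|T|=|W|s^8=\Omega(s^{11}h^{-k/2})$.
\end{enumerate}
\end{claim}

\begin{proof}
For any two classes, each column of~\eqref{eq:system} has an equation involving only the vertices in these classes.
Since the matrices~$P_\pm(M)$ are invertible, this gives~(1).

For~(2), the two common vertices determine~$c_+$ and~$c_-$.
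Once~$v_i$ is also given, each of the other four coordinates of the vertex in~$V_i$ is determined by the equation in which it appears.

For~(3), choose~$(v_1,v_2,v_3)\in W$, and choose~$c_+$,~$c_-$, and the six vectors~$p_{ij}$ in~$A$.
Then~\eqref{eq:system} determines the six vectors~$q_{ij}$.
Their entries have absolute value at most~$kh\ell+\ell+3kh\ell\leq5kh\ell$, so they lie in~$A'$.
By~(1), different choices give different triples.
\end{proof}

\subsection*{The key identity}
For arbitrary~$y\in V_2$ and~$z\in V_3$, define
\begin{align*}
L_+(y,z)&=M_2v_3+p_{23}+q_{23}\,,\\
L_-(y,z)&=M_3v_2+p_{32}+q_{32}\,,\\
J(y,z)&=\ip{q_{12}}{v_3}-\ip{q_{13}}{v_2}\,,
\end{align*}
and
$$g(y,z)=\ip{L_+}{P_+(M_3)^{-1}L_+}+\ip{L_-}{P_-(M_2)^{-1}L_-}-2J\,.$$
Since~$q_{12}$ is a coordinate of~$y$ and~$q_{13}$ is a coordinate of~$z$, these expressions do depend only on~$y$ and~$z$.

\begin{lemma}\label{lem:identity}
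Let~$xyz$,~$xy'z$,~$xyz'$ be distinct triples in~$T$, where~$x\in V_1$,~$y,y'\in V_2$, and~$z,z'\in V_3$.
Then
$$g(y,z)-g(y',z)-g(y,z')+g(y',z')\geq\frac1{3kh}\,.$$
\end{lemma}

\begin{proof}
For a function~$F$ on~$\{y,y'\}\times\{z,z'\}$, write
$$\Delta F=F(y,z)-F(y',z)-F(y,z')+F(y',z')\,.$$
Note that~$\Delta F=0$ whenever~$F$ depends on only one of its arguments.
We mark the coordinates and matrices of~$y'$ and~$z'$ with a prime and put
$$\delta_+=(M_2-M_2')(v_3-v_3')\qquad\text{and}\qquad\delta_-=(M_3-M_3')(v_2-v_2')\,.$$
Then~$\Delta L_+=\delta_+$ and~$\Delta L_-=\delta_-$.
By Claim~\ref{cl:basic}(1), all three triples satisfy~\eqref{eq:system} with the same vectors~$c_+$ and~$c_-$.

Consider~$R=L_+-P_+(M_3)c_+$.
By~\eqref{eq:system}, it vanishes at~$(y,z)$,~$(y',z)$, and~$(y,z')$, and therefore~$R(y',z')=\Delta R=\delta_+$.
Completing the square gives
$$\ip{L_+}{P_+(M_3)^{-1}L_+}=\ip{R}{P_+(M_3)^{-1}R}+2\ip{c_+}{L_+}-\ip{c_+}{P_+(M_3)c_+}\,.$$
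The last term depends only on the vertex in~$V_3$, so
\begin{equation}\label{eq:plus}
\Delta\ip{L_+}{P_+(M_3)^{-1}L_+}=\ip{\delta_+}{P_+(M_3')^{-1}\delta_+}+2\ip{c_+}{\delta_+}\,.
\end{equation}
The same argument applied to~$L_--P_-(M_2)c_-$ yields
\begin{equation}\label{eq:minus}
\Delta\ip{L_-}{P_-(M_2)^{-1}L_-}=\ip{\delta_-}{P_-(M_2')^{-1}\delta_-}+2\ip{c_-}{\delta_-}\,.
\end{equation}

The purpose of~$J$ is to cancel the terms involving~$c_+$ and~$c_-$.
The three triples share~$x$, and hence share~$M_1$,~$p_{12}$, and~$p_{13}$.
The first row of~\eqref{eq:system} thus implies that
\begin{align*}
q_{12}-q_{12}'&=(M_2-M_2')c_+-M_1(v_2-v_2')\,,\\
q_{13}-q_{13}'&=-(M_3-M_3')c_--M_1(v_3-v_3')\,.
\end{align*}
We substitute these into
$$\Delta J=\ip{q_{12}-q_{12}'}{v_3-v_3'}-\ip{q_{13}-q_{13}'}{v_2-v_2'}\,.$$
Since all our matrices are symmetric, the two terms containing~$M_1$ cancel and we are left with
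\begin{equation}\label{eq:J}
\Delta J=\ip{c_+}{\delta_+}+\ip{c_-}{\delta_-}\,.
\end{equation}
Combining~\eqref{eq:plus},~\eqref{eq:minus}, and~\eqref{eq:J}, we obtain the identity
$$\Delta g=\ip{\delta_+}{P_+(M_3')^{-1}\delta_+}+\ip{\delta_-}{P_-(M_2')^{-1}\delta_-}\,.$$

By Claim~\ref{cl:basic}(2), we have~$v_2\neq v_2'$ and~$v_3\neq v_3'$.
As~$W$ contains no degenerate configuration, at least one of the integer vectors~$\delta_+$ and~$\delta_-$ is non-zero.
The lemma now follows from~\eqref{eq:gap}.
\end{proof}

\subsection*{Passing to a level set}
Write~$g_1=g$, and define~$g_2$ on~$V_3\times V_1$ and~$g_3$ on~$V_1\times V_2$ by shifting the indices cyclically.
By symmetry, the corresponding versions of Lemma~\ref{lem:identity} hold for~$g_2$ and~$g_3$.
If~$xyz\in T$, then
$$g_1(y,z)=\ip{c_+}{P_+(M_3)c_+}+\ip{c_-}{P_-(M_2)c_-}-2J(y,z)=O(h\ell^2)\,,$$
and the same bound holds for~$g_2(z,x)$ and~$g_3(x,y)$.
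By the pigeonhole principle, there are half-open intervals~$I_1,I_2,I_3$ of length~$1/(6kh)$ such that the set
$$T'=\{xyz\in T: g_1(y,z)\in I_1,\ g_2(z,x)\in I_2,\ g_3(x,y)\in I_3\}$$
has size~$\Omega\big(|T|/(h\ell)^6\big)$.
Let~$H$ be the downward closure of~$T'$.

Suppose that~$H$ contains a closed fan~$xyz$,~$xy'z$,~$xyz'$.
After shifting the indices and possibly interchanging the roles of~$y$ and~$z$, we may assume that~$x\in V_1$,~$y,y'\in V_2$, and~$z,z'\in V_3$.
Each of the pairs~$yz$,~$y'z$,~$yz'$,~$y'z'$ lies in a triple of~$T'$, so the four corresponding values of~$g_1$ belong to~$I_1$.
Their alternating sum is then less than~$1/(3kh)$, contradicting Lemma~\ref{lem:identity}.
As~$H$ is tripartite, Observation~\ref{obs:fan} shows that it is $\cF(5,2)$-free.

By~\eqref{eq:vertices} and Claim~\ref{cl:basic}(3), the complex~$H$ has~$O(h^{\alpha})$ vertices and~$\Omega(h^{\gamma})$ edges, where
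$$\alpha=5t^3+2t^2\qquad\text{and}\qquad\gamma=11t^3-t^2/2-6t-6\,.$$
Given~$\eps>0$, choose~$t$ with~$\gamma/\alpha>11/5-\eps$.
For large~$n$, take~$h=\Theta(n^{1/\alpha})$ such that~$H$ has at most~$n$ vertices, and add isolated vertices if necessary.
This gives~$\ex(n,\cF(5,2))=\Omega(n^{\gamma/\alpha})$ and proves Theorem~\ref{thm:lower}.

\section{Proof of Theorem~\ref{thm:upper}}

In this section, implicit constants are absolute.
We may assume that~$n$ is large.
Let~$H$ be an $\cF(5,2)$-free complex on~$n$ vertices with more than~$16$ edges.
Then~$H$ has no $4$-edge, as a $4$-edge and one further singleton would give~$17$ edges on five vertices.
By considering a random partition, we can split the vertex set into classes~$X$,~$Y$, and~$Z$ so that at least~$2/9$ of the $3$-edges meet all three classes.
Let~$T$ be the set of these $3$-edges, and put
$$\eta=\Big(\frac{10}{\log n}\Big)^{1/30}.$$
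It suffices to show that~$|T|=O(\eta n^{5/2})$.

Let~$B$ be the set of pairs in~$Y\times Z$ which are edges of~$H$.
For~$x\in X$ and~$z\in Z$, set
\begin{align*}
N(x,z)&=\{y\in Y:xyz\in T\}\,,\\
Q(x,z)&=\{z'\in Z\smallsetminus\{z\}:N(x,z)\cap N(x,z')\neq\varnothing\}\,.
\end{align*}
Since~$H$ has no closed fan, we know the following.
\begin{enumerate}
\item[(a)] Every~$z'\in Q(x,z)$ has exactly one $B$-neighbour in~$N(x,z)$.
\item[(b)] No link contains a $4$-cycle. In particular, for fixed~$z$, two distinct vertices of~$Y$ lie together in~$N(x,z)$ for at most one~$x$.
\end{enumerate}
The plan is to cut~$B$ into quasirandom pieces.
Inside a dense piece,~(b) forces most of the sets~$N(x,z)$ to have typical neighbourhoods, whereas~(a) says that they are avoided by the vertices of~$Q(x,z)$.
We will twice use the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} in the following form: a $C_4$-free bipartite graph with classes~$U$ and~$U'$ has at most
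\begin{equation}\label{eq:kst}
|U|+|U'|\sqrt{|U|}
\end{equation}
edges.

\subsection*{A partition into rectangles}
A \emph{rectangle} is a non-empty set~$R=Y_R\times Z_R\subseteq Y\times Z$, and its \emph{density} is~$\beta_R=|B\cap R|/|R|$.
We call~$R$ \emph{uniform} if
$$\big||B\cap R'|-\beta_R|R'|\big|\leq\eta^{10}|R|$$
for every rectangle~$R'\subseteq R$.
The next claim is a standard energy increment argument (compare~\cite{DLR}).

\begin{claim}\label{cl:partition}
The set~$Y\times Z$ can be partitioned into at most~$n^{1/5}$ rectangles in such a way that those which are not uniform cover at most~$\eta^{10}n^2$ pairs.
\end{claim}

\begin{proof}
Start with the trivial partition.
As long as the non-uniform rectangles cover more than~$\eta^{10}n^2$ pairs, split each such~$R$ into at most four rectangles, one of which is a rectangle~$R'$ witnessing that~$R$ is not uniform.
Splitting~$R$ increases the sum~$\sum_R\beta_R^2|R|$ by at least~$(\beta_{R'}-\beta_R)^2|R'|\geq\eta^{20}|R|$.
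Each round therefore increases it by more than~$\eta^{30}n^2$.
The sum never exceeds~$n^2$, so there are at most~$\eta^{-30}$ rounds, and we end with at most~$4^{\eta^{-30}}=n^{1/5}$ rectangles.
\end{proof}

Fix such a partition.
We assign each triple~$xyz\in T$ to the rectangle~$R$ containing~$(y,z)$, and give it the first of the following types that applies:
\begin{enumerate}
\item $R$ is not uniform or~$\beta_R<\eta^2$;
\item $|N(x,z)|<\eta\sqrt n$;
\item $|Q(x,z)\cap Z_R|<\eta^4|Z_R|$;
\item none of the above.
\end{enumerate}

\subsection*{Counting the triples of each type}
There are clearly at most~$\eta n^{5/2}$ triples of type~(2).
We treat the other types in turn.

\begin{claim}\label{cl:one}
There are~$O(\eta n^{5/2})$ triples of type~(1).
\end{claim}

\begin{proof}
For~$y\in Y$, let~$Z_y$ be the set of~$z\in Z$ such that~$yz$ lies in a triple of type~(1).
Then~$\sum_y|Z_y|\leq(\eta^{10}+\eta^2)n^2\leq2\eta^2n^2$.
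Applying~\eqref{eq:kst} to the link of each~$y$ and then the Cauchy--Schwarz inequality, we see that the number of these triples is at most
\[
\sum_{y\in Y}\Big(|Z_y|+n\sqrt{|Z_y|}\Big)\leq n^2+\sqrt2\,\eta n^{5/2}\,.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:three}
At most~$\eta\sqrt n\,|R|+2\eta^{-1/2}n^{9/4}$ triples of type~(3) are assigned to any rectangle~$R$.
\end{claim}

\begin{proof}
For~$x\in X$, let~$S_x$ be the set of~$z\in Z_R$ with~$|N(x,z)|\geq\eta\sqrt n$ and~$|Q(x,z)\cap Z_R|<\eta^4|Z_R|$.
Consider the link of~$x$ between~$Y$ and~$S_x$.
Let~$m$ be its number of edges, and let~$d(y)$ be the degree of~$y\in Y$ in it.
Then~$m\geq\eta\sqrt n\,|S_x|$ and, by~(b),
$$\frac{m^2}{n}-m\leq\sum_{y\in Y}d(y)\big(d(y)-1\big)\leq\sum_{z\in S_x}|Q(x,z)\cap Z_R|\leq\eta^4|S_x||Z_R|\leq\frac{\eta^3m|Z_R|}{\sqrt n}\,.$$
Hence,~$m\leq n+\eta^3\sqrt n\,|Z_R|$, which implies that~$|S_x|\leq\sqrt n/\eta+\eta^2|Z_R|$.

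For~$z\in Z_R$, put~$X_z=\{x\in X:z\in S_x\}$, so that~$\sum_z|X_z|\leq n^{3/2}/\eta+\eta^2n|Z_R|$.
We apply~\eqref{eq:kst} to the link of each~$z$ between~$X_z$ and~$Y_R$.
The number of triples we are counting is then at most
$$\sum_{z\in Z_R}\Big(|X_z|+|Y_R|\sqrt{|X_z|}\Big)\leq n^2+|Y_R|\Big(|Z_R|\sum_{z\in Z_R}|X_z|\Big)^{1/2}\leq n^2+\frac{n^{9/4}}{\sqrt\eta}+\eta\sqrt n\,|R|\,,$$
as required.
\end{proof}

\begin{claim}\label{cl:four}
At most~$6\eta\sqrt n\,|R|+8\eta^{-8}n^2$ triples of type~(4) are assigned to any rectangle~$R$.
\end{claim}

\begin{proof}
We may assume that~$R$ is uniform and~$\beta_R\geq\eta^2$.
Let~$\varphi=\mathbf 1_B-\beta_R$ on~$R$, and for~$y,y'\in Y_R$ put
$$\Gamma(y,y')=\sum_{z'\in Z_R}\varphi(y,z')\varphi(y',z')\,.$$
By uniformity,~$\big|\sum_{(y',z')\in R}u(y')w(z')\varphi(y',z')\big|\leq4\eta^{10}|R|$ for all functions~$u$ and~$w$ with values in~$[-1,1]$.
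Taking~$u(y')$ to be the sign of~$\Gamma(y,y')$ and~$w(z')=\varphi(y,z')$, and then summing over~$y$, we get
\begin{equation}\label{eq:gamma}
\sum_{y,y'\in Y_R}|\Gamma(y,y')|\leq4\eta^{10}|Y_R|^2|Z_R|\,.
\end{equation}

Fix~$z\in Z_R$ and write~$N_x=N(x,z)\cap Y_R$.
Let~$X'$ be the set of~$x\in X$ with~$|Q(x,z)\cap Z_R|\geq\eta^4|Z_R|$ and~$|N_x|\geq8\eta^{-8}$.
If~$x\in X'$ and~$z'\in Q(x,z)\cap Z_R$, then~(a) gives
$$\sum_{y\in N_x}\varphi(y,z')\leq1-\eta^2|N_x|\leq-\frac{\eta^2|N_x|}2\,.$$
Consequently,
$$\frac{\eta^8|N_x|^2|Z_R|}{4}\leq\sum_{z'\in Z_R}\Big(\sum_{y\in N_x}\varphi(y,z')\Big)^2\leq|N_x||Z_R|+\sum_{\substack{y,y'\in N_x\\y\neq y'}}|\Gamma(y,y')|\,.$$
The term~$|N_x||Z_R|$ is at most half of the left-hand side.
By~(b), when we sum over~$x\in X'$, each ordered pair~$(y,y')$ appears at most once on the right.
Together with~\eqref{eq:gamma}, this yields
$$\sum_{x\in X'}|N_x|^2\leq32\eta^2|Y_R|^2\,,$$
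and so~$\sum_{x\in X'}|N_x|\leq6\eta\sqrt n\,|Y_R|$ by the Cauchy--Schwarz inequality.
Thus,~$z$ lies in at most~$6\eta\sqrt n\,|Y_R|+8\eta^{-8}n$ triples of type~(4) assigned to~$R$.
Summing over~$z\in Z_R$ proves the claim.
\end{proof}

There are at most~$n^{1/5}$ rectangles, and their sizes add up to at most~$n^2$.
Claims~\ref{cl:one},~\ref{cl:three}, and~\ref{cl:four} and the bound for type~(2) therefore give
$$|T|=O\big(\eta n^{5/2}+\eta^{-1/2}n^{49/20}+\eta^{-8}n^{11/5}\big)=O(\eta n^{5/2})\,,$$
which completes the proof of Theorem~\ref{thm:upper}.

\section{Concluding Remarks}

We have shown that, in the first open case of Hajnal's problem, the extremal number is far larger than the conjectured quadratic value, but of smaller order than~$n^{5/2}$.
A polynomial gap remains between our two bounds.

\begin{problem}
Determine~$\lim_{n\to\infty}\log\ex(n,\cF(5,2))/\log n$, if this limit exists.
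In particular, is there~$c>0$ with~$\ex(n,\cF(5,2))=O(n^{5/2-c})$?
\end{problem}

We made no effort to optimise the power of the logarithm in Theorem~\ref{thm:upper}.
By Observation~\ref{obs:fan}, a saving of a power of~$n$ would carry over to the number of triangles in $K_{1,2,2}$-free graphs, for which no such bound seems to be known.

In the other direction, the proof of Theorem~\ref{thm:lower} only controls copies of~$K_{1,2,2}$ in which three of the four triangles are $3$-edges.
It therefore gives no new bound for graphs, and it would be interesting to know whether the two problems really differ.

\begin{question}
Are there $K_{1,2,2}$-free graphs on~$n$ vertices with~$n^{11/5-o(1)}$ triangles?
\end{question}

\end{document}
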